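\documentclass[a4paper,prd,noshowpacs,noshowkeys,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pmin}{\mathcal{P}_{\min}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{The irreducible flavor violation of neutrinos from decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest probability of finding a neutrino from a decay with the wrong flavor, the minimum being taken over all definitions of flavor. For decays with a continuous spectrum and a parent that is broad compared with the neutrino wavelength, the minimum is found explicitly, for three families and to all orders in the oscillation phases. At leading order it is fixed by the variance of the decay point along the light ray on which the neutrino leaves. A lower bound that Nishi extrapolated from two particular definitions follows, in a form that is sharp in both limiting regimes. For a free parent of mass $M$ and lifetime $\tau$ there is also a floor that localization does not remove: the variance is at least $\tau/M$ for isotropic wave packets, and no packet beats this scale by a power of its momentum range. For a free muon initially localized within $1$\,\AA\ the minimum is $10^{-12}$, sixteen orders of magnitude above the extrapolated bound.
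\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A neutrino of definite flavor is a superposition of particles with different masses. The mixing matrix fixes the coefficients of the superposition, but it does not say which kinematical state of one mass eigenstate is to be combined with a given state of another. They cannot share both energy and momentum. Every prescription is therefore a choice, and with each choice a weak decay has some probability of yielding the wrong flavor before any propagation.

Nishi calculated this intrinsic flavor violation for pion decay\,\cite{nishi08} and then for decays with a continuous spectrum\,\cite{nishi10}. In muon decay he found about $1\%$ for equal-momentum states and a far smaller value for equal-energy states. From these two cases he extrapolated that any choice should obey, for two families,
\begin{equation}
\label{conj}
\cP\gtrsim |U_{\alpha i}U^*_{\beta i}|^2
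\Big(\frac{\Delta m^2}{2W\sigma_*}\Big)^2,
\qquad \sigma_*=\max(\Gamma,\sigma_p).
\end{equation}
Here $W$ is the maximal neutrino energy, $\Gamma=1/\tau$ is the width of the parent and $\sigma_p^2=\av{\bp^2}$ measures its momentum spread.

The mechanism is the one identified by Kayser: coherence is lost when the kinematics reveal the neutrino mass\,\cite{kayser}. Coherence conditions involving the lifetime and the wave packet of the parent were obtained in Ref.\,\cite{grimus}, and process-dependent flavor states were constructed in Refs.\,\cite{giunti,cozzella}. Akhmedov, Hernandez and Smirnov showed that, for a pointlike parent and a perfectly localized detection, production decoherence amounts to an average over the production point\,\cite{ahs}. Extended parents and their entanglement with the recoil have been treated with density matrices\,\cite{jones,jms} and in field theory\,\cite{krueger}. These works fix the flavor states or the detection process and then calculate a probability. To our knowledge the minimum over all choices has not been found, and Eq.\,\eqref{conj} has not been proved.

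Here we solve the minimization for continuous spectra. We allow every measurement on the neutrino that assigns the standard flavor content to the mass eigenstates, and the parent may be in a pure or mixed state of any shape. As consequences we prove Eq.\,\eqref{conj}, find sources for which the equal-energy states are optimal, and show that Eq.\,\eqref{conj} is far from attainable for well localized free parents.

Section \ref{sec:decay} states the problem and its solution, and Sec.\,\ref{sec:bound} gives the bound in terms of $\Gamma$ and $\sigma_p$. Muon decay is treated in Sec.\,\ref{sec:mu} and the floor for free parents in Sec.\,\ref{sec:sql}. Section \ref{sec:disc} discusses the scope of the results. The proofs are in the appendices.

\section{Minimal flavor violation in decay}
\label{sec:decay}

Let $\alpha$ be the flavor of the charged lepton, initial or final, at the neutrino vertex. We call everything else in the final state the recoil. In muon decay the recoil includes the second neutrino, with its mass index. For antineutrinos one replaces $U$ by $U^*$.

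We label the neutrino by its energy $E$ and direction $\bn$, and write $\bk=E\bn$, $k=(E,\bk)$. The four-momentum of $\nu_j$ is then $k_j=k-(0,\kappa_j\bn)$ with $\kappa_j=m_j^2/2E$. The final state is $\sum_jU^*_{\alpha j}\chi_j$, where
\begin{equation}
\label{chi}
\chi_j(\bk,P)=A(\bk,P)\otimes\hat\Psi(k_j+P),\qquad
\hat\Psi(Q)=\int\!\frac{d^4x}{(2\pi)^2}\,e^{iQ\cdot x}\,\Psi(x).
\end{equation}
Here $P$ is the total four-momentum of the recoil, and norms are taken with $d^3\bk\,d^4P$. The factor $A$ contains the matrix element, the phase space density and a form factor. It is a vector in the space of the remaining recoil variables, such as angles and spins. As in Ref.\,\cite{nishi10}, the neutrino masses are neglected in $A$.

The normalized function $\Psi$ describes the parent. For a slow parent in the Wigner--Weisskopf approximation,
\begin{equation}
\label{Psi}
\Psi(x)=\sqrt\Gamma\,\theta(t)\,e^{-\Gamma t/2}\,\psi(t,\bx).
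\end{equation}
If $\psi$ evolves freely, then $\hat\Psi(Q)\propto\psi(\bQ)/(Q^0-E_{\bQ}+i\Gamma/2)$, and Eq.\,\eqref{chi} is the amplitude of Ref.\,\cite{nishi10}. Mixed states are included by letting $\Psi$ take values in an auxiliary space, which we count as part of the recoil. The spin of the parent is assumed to be uncorrelated with its motion and is absorbed in $A$.

By a \emph{definition of flavor} we mean any set of positive operators $\Pi_\beta$ on the one-neutrino space, with $\sum_\beta\Pi_\beta=1$, such that $\nu_j$ in any wave packet gives the result $\beta$ with probability $|U_{\beta j}|^2$. The operators may be adapted to the source.

This condition fixes the diagonal blocks of $\Pi_\alpha$ in the mass basis. Taking a square root of $\Pi_\alpha$ then gives
\begin{equation}
\label{povm}
(\Pi_\alpha)_{ij}=U^*_{\alpha i}U_{\alpha j}\,V_i^\dagger V_j ,
\end{equation}
where the $V_j$ are isometries into a common space. Conversely, any three isometries give a definition of flavor when Eq.\,\eqref{povm} is used for all flavors. The equal-energy states correspond to $V_j=1$. Free propagation phases can be absorbed in the $V_j$.

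With $w_j=|U_{\alpha j}|^2$, the probability of a result other than $\alpha$ is
\begin{equation}
\label{P}
\cP=\sum_jw_j\|\chi_j\|^2-\Big\|\sum_jw_jV_j\chi_j\Big\|^2
=\sum_{i<j}w_iw_j\|V_i\chi_i-V_j\chi_j\|^2 .
\end{equation}
We seek its infimum $\Pmin$ over the $V_j$. For two families, Uhlmann's theorem\,\cite{uhlmann} identifies $\Pmin/w_1w_2$ with the squared Bures distance between the two recoil states, an instance of the duality between interference and which-way information\,\cite{englert}. The problem is to evaluate such a quantity for the state \eqref{chi}.

Let $\varrho(x)=\|\Psi(x)\|^2$ be the probability density of the decay point, with spatial extent $\ell$ and duration $T$. We work in the limit in which $1/\ell$, $1/T$ and the four-momentum spread of the parent are small compared with the decay energies. Precisely, we fix $A$ and take a sequence of parent states under the following conditions.
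\begin{itemize}
\item[(a)] The distribution $\|\hat\Psi(Q)\|^2d^4Q$ concentrates at a point $\bar P$.
\item[(b)] $A$ is bounded, vanishes for large $E$, and for almost every $\bk$ is continuous in $P$ at $\bar P-k$. We put $a(\bk)=A(\bk,\bar P-k)$, so that $\|a\|^2d^3\bk$ is the usual neutrino spectrum, normalized to one.
\item[(c)] $\ell,T\to\infty$ and $\eta=\ell/T\to\eta_0\in[0,\infty)$. In the variables $s=t/T$, $\by=\bx/\ell$, the density $\varrho$ converges to some $\varrho_0$ in $L^1$ with weight $1+\by^2$.
\end{itemize}
Condition (b) describes a continuous spectrum, for which $P$ fills an open region. The edges of that region affect only a null set of $\bk$. The ratio $\sigma_p/\Gamma$ may diverge, and the packet may spread by an arbitrarily large factor before it decays.

For a direction $\bn$, set $z=\bn\cdot\bx$ and $u=t-z$. The points with given $(u,\bx_\perp)$ form a light ray. We write $\av{\cdot}$ for the average over $\bk$ and $x$ with weight $\|a\|^2\varrho$, and $\av{\cdot}_{\rm ray}$ for the conditional average over $z$ at fixed $(\bk,u,\bx_\perp)$.

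The main result has two parts, proved in appendices \ref{ap:ray} and \ref{ap:min}. First, if the products $m_j^2\ell$ are held fixed,
\begin{equation}
\label{main1}
\Pmin=1-\Big\langle\max_{\theta_1,\theta_2,\theta_3}
\Big\langle\Big|\sum_jw_j\,e^{i(\theta_j+\kappa_jz)}\Big|^2\Big\rangle_{\rm ray}\Big\rangle+o(1).
\end{equation}
The phases $\theta_j$ are chosen separately for each ray and energy. Second, if $m_j^2\ell\to0$ at fixed mass ratios, however fast,
\begin{equation}
\label{main2}
\Pmin=\cV_\alpha\Big\langle\frac{d_\bn^2}{4E^2}\Big\rangle\,[1+o(1)],
\end{equation}
where
\begin{equation}
\label{depth}
\cV_\alpha=\sum_{i<j}w_iw_j(\Delta m^2_{ij})^2,\qquad
d_\bn^2=\int\! d^4x\,\varrho\,(z-\bar z)^2,\qquad
\bar z=\av{z}_{\rm ray}.
\end{equation}
We call $d_\bn$ the depth of the source. The error in Eq.\,\eqref{main2} is relative, which matters because $\Pmin$ is usually far smaller than the expansion parameters. From now on we omit the factor $1+o(1)$.

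The minimum \eqref{main2} is reached by removing the phase $\kappa_j\bar z$ on each ray. With that definition the individual channels have probabilities
\begin{equation}
\label{channels}
\cP_{\alpha\beta}=\Big|\sum_jU_{\beta j}\,m_j^2\,U^*_{\alpha j}\Big|^2
\Big\langle\frac{d_\bn^2}{4E^2}\Big\rangle,\qquad\beta\ne\alpha .
\end{equation}

These formulas have a simple reading. The neutrino carries a record of the ray on which it was created, but not of the point on that ray. A definition of flavor can guess that point, and the mean square error of the guess appears as flavor violation. The equal-energy states guess $z=0$, and the equal-momentum states guess $t=0$. The content of Eq.\,\eqref{main2} is that no quantum measurement does better than the best guess.

\section{Bound from the width and the momentum spread}
\label{sec:bound}

Consider a free parent described by Eq.\,\eqref{Psi}, and let $\sigma_\bn^2$ be the variance of $E_\bp-\bn\cdot\bp$. For a slow parent this is essentially the variance of the momentum along $\bn$. In appendix \ref{ap:unc} we prove, for every pure or mixed state,
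\begin{equation}
\label{unc}
d_\bn\ge\frac{2}{\Gamma+\sqrt{\Gamma^2+16\sigma_\bn^2}}\,.
\end{equation}
By Eq.\,\eqref{main2}, every definition of flavor therefore obeys
\begin{equation}
\label{bound}
\cP\ge\cV_\alpha\Big\langle
\frac{1}{E^2\big(\Gamma+\sqrt{\Gamma^2+16\sigma_\bn^2}\,\big)^2}\Big\rangle .
\end{equation}

The constants are sharp in both limits. Take a minimum-uncertainty Gaussian with width $\sigma=1/2\sigma_\bn$ in each direction and negligible spreading. The guesses $t=\tau$ and $z=0$ give $d_\bn\le\min(\tau,\sigma)$. The right side of Eq.\,\eqref{unc} approaches this value both for $\sigma\gg\tau$ and for $\sigma\ll\tau$.

To recover Eq.\,\eqref{conj}, note that $|E_\bp-M-\bn\cdot\bp|\le2|\bp|$, so that $\sigma_\bn\le2\sigma_p$ and $d_\bn\ge1/5\sigma_*$. For two families $\cV_\alpha=|U_{\alpha i}U^*_{\beta i}|^2(\Delta m^2)^2$. Since $E\le W$, Eq.\,\eqref{conj} holds with the coefficient $1/25$.

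Two-body decays do not satisfy condition (b). For them, appendix \ref{ap:unc} shows directly that
\begin{equation}
\label{twobody}
\cP\ge\frac{\cV_\alpha}{16\,e\,W^2(\Gamma+2\sigma_p)^2}
\end{equation}
when $m_j^2/W\ll\sigma_*\ll W$. Thus Eq.\,\eqref{conj} holds for line spectra as well.

\section{Minimal flavor violation in muon decay}
\label{sec:mu}

For an unpolarized $\mu^+$ at rest, $W=M/2$. The spectra in $x=E/W$ are $2x^2(3-2x)$ for $\bar\nu_\mu$ and $12x^2(1-x)$ for $\nu_e$, which give $\av{x^{-2}}=4$ and $6$. If $d^2$ is the angular average of $d_\bn^2$, Eq.\,\eqref{main2} becomes
\begin{equation}
\label{mu}
\Pmin(\bar\nu_\mu)=\frac{\cV_\mu d^2}{W^2}\approx1.3\times10^{-12}\Big(\frac{d}{1\,\rm cm}\Big)^2,
\qquad
\Pmin(\nu_e)=\frac{3\cV_e d^2}{2W^2}\,.
\end{equation}
We used the inputs of Ref.\,\cite{nishi10}, $\cV_\mu\approx0.24\,(2.4\times10^{-3}\,{\rm eV}^2)^2$.

Replacing $d^2$ by $\av{t^2}=2\tau^2$ reproduces the leading equal-momentum results of that reference. Replacing it by $\av{z^2}$ reproduces both of its equal-energy regimes, provided the angular average $\av{z^2}=\av{\bx^2}/3$ is used in place of the factor $1/2$ adopted there.

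Neither choice is optimal in general. For the Gaussian of Sec.\,\ref{sec:bound}, let $p(u)$ be the density of $u=t-z$, the convolution of an exponential with a Gaussian. An integration by parts gives the standard identities\,\cite{brown}
\begin{equation}
\bar z=\sigma^2\,\frac{p'(u)}{p(u)},\qquad
d^2=\sigma^2-\sigma^4\!\int\! du\,\frac{p'(u)^2}{p(u)}\,.
\end{equation}
Assigning shifted energies and momenta to the mass eigenstates corresponds to a guess linear in $u$, which gives at best $\sigma^2\tau^2/(\sigma^2+\tau^2)$. Since $\bar z$ is nonlinear, the true minimum is strictly smaller.

For $\sigma\gg\tau$ the decay time on each ray is exponentially distributed. For two families and $\omega=\Delta m^2/2W\Gamma$, Eq.\,\eqref{main1} then gives
\begin{equation}
\Pmin(\bar\nu_\mu)=2w_1w_2\int_0^1\!dx\,2x^2(3-2x)
\Big[1-\frac{x}{\sqrt{x^2+\omega^2}}\Big]\approx4w_1w_2\,\omega^2 .
\end{equation}
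At leading order this is half of the equal-momentum value. For so delocalized a muon, half of the $1\%$ effect of Ref.\,\cite{nishi10} can be removed by redefining flavor, and the other half cannot.

\section{Quantum limit for a free parent}
\label{sec:sql}

Equation \eqref{conj} leaves open the possibility of suppressing the violation by localizing the parent more tightly. For a free parent, spreading prevents this.

A slow, localized parent has $\eta_0=0$, and the rays become lines of fixed $t$ and $\bx_\perp$. Then
\begin{equation}
\label{slow}
d_\bn^2=\int_0^\infty\!dt\,\Gamma e^{-\Gamma t}\,v(t),
\end{equation}
where $v(t)$ is the variance of $z$ at fixed $\bx_\perp$, averaged over $\bx_\perp$, in the Schr\"odinger density $\|\psi(t,\bx)\|^2$. In particular, conditions (a) and (c) hold as $M\tau\to\infty$ for any packet with finite second moments that is fixed in units of $\sqrt{\tau/M}$.

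If the packet is isotropic about the origin, its density is even in $z$ and $\bar z=0$. \emph{The equal-energy states are then optimal among all definitions of flavor.} Moreover,
\begin{equation}
\label{sql}
d^2=\int_0^\infty\!dt\,\Gamma e^{-\Gamma t}\Big\langle\Big(z+\frac{t\,p_z}{M}\Big)^2\Big\rangle_{\!0}
=\Big\langle\Big(z+\frac{\tau p_z}{M}\Big)^2\Big\rangle_{\!0}+\frac{\tau^2}{M^2}\av{p_z^2}_0
\ge\frac{\tau}{M},
\end{equation}
where $\av{\cdot}_0$ refers to the initial state and we used $[z+\tau p_z/M,\,p_z]=i$. Equality holds for a Gaussian that contracts to the variance $\tau/2M$ at $t=\tau$. This is a time-averaged form of the standard quantum limit for a free mass\,\cite{caves}, and the extremal state is one of Yuen's contractive states\,\cite{yuen}.

For anisotropic packets this argument fails, because $z$ may be entangled with $\bx_\perp$, which the neutrino records. The scale $\tau/M$ nevertheless survives. In appendix \ref{ap:free} we show that, in every direction,
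\begin{align}
\label{sqlG}
d_\bn^2&\ge\frac2\pi\,\frac\tau M
&&\text{for all Gaussian states,}\\
\label{sqlall}
d_\bn^2&\ge c_\epsilon\,\frac\tau M\Big(1+\frac{p_{\max}^2\tau}{M}\Big)^{-\epsilon}
&&\text{for all states with }|\bp|\le p_{\max}.
\end{align}
Here $\epsilon>0$ is arbitrary, and $c_\epsilon>0$ depends only on $\epsilon$.

For the muon $\sqrt{\tau/M}=1.1\,\mu$m, so isotropic packets give $\Pmin(\bar\nu_\mu)\ge1.6\times10^{-20}$. A real Gaussian of initial width $\sigma$ has $d^2=\sigma^2+\tau^2/2M^2\sigma^2$. For $\sigma=1$\,\AA\ this gives $d\approx9$\,mm and $\Pmin\approx10^{-12}$, whereas the right side of Eq.\,\eqref{conj} is $4\times10^{-29}$. A probability of order $10^{-12}$ already follows from the equal-energy formulas of Ref.\,\cite{nishi10}. We now see that no other definition reduces it.

\section{Discussions and Conclusions}
\label{sec:disc}

We have found the part of the intrinsic flavor violation that no definition of flavor can remove. For continuous spectra it depends on the parent state only through the distribution of decay points. Coherent and incoherent spreads in position thus have the same effect, in line with known results for stationary beams\,\cite{knw,stodolsky}. Averaging over the production point was known to describe particular detection processes\,\cite{ahs}. Equation \eqref{main1} shows that the average along each ray is unavoidable for every measurement, while the average over different rays can be undone.

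A long lifetime does not by itself cause flavor violation. For a long-lived nucleus confined in a trap, $d$ is at most the size of the trap, however small $\Gamma$ is. The complete incoherence that equal-momentum states give in beta decay\,\cite{nishi10} is therefore a property of that definition.

Our proofs apply to the amplitude \eqref{chi}, and the mass terms omitted from it can be estimated. Their main effect is the production of the opposite helicity, with probability of order $m^2/E^2$, or about $10^{-18}$ in muon decay. Our lower bounds come from recoil observables of norm $O(m^2\ell/E)$, so these terms change them by a relative amount of order $1/E\ell$. The attainable probability, however, acquires an additive term of order $m^2/E^2$, which dominates for muons when $d$ is below roughly $10\,\mu$m.

The optimal measurement is idealized and uses knowledge of the source. It acts on one neutrino only, and joint measurements with the recoil are not covered. We have not determined the rate of convergence in Eqs.\,\eqref{main1} and \eqref{main2}, the exact minimum for two-body decays, or whether Eq.\,\eqref{sqlall} holds with $\epsilon=0$.

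\appendix
\section{Decomposition into rays}
\label{ap:ray}

In this appendix and the next we set $W=1$, use the variables $(s,\by)$, and write $z=\bn\cdot\by$ and $\mu_j=m_j^2\ell$. A ray is labeled by $\xi=(u,\by_\perp)$ with $u=s-\eta z$.

For a continuous function $b(\bk,\by)$ with $|b|\le C(1+|\by|/E)$, let $\chi[b]=A(\bk,P)\otimes\widehat{b\Psi}(k+P)$. Then $\chi_j=\chi[e^{i\mu_jz/2E}]$. By (b), $\|\chi[b]\|^2\le C\int d^3\bk\int\varrho|b|^2$, where $\bk$ runs over a bounded region on which $E^{-2}$ is integrable. For $\mu_j\to0$, condition (c) and dominated convergence therefore give
\begin{equation}
\label{expand}
\chi_j=\chi+\mu_j\chi'+o(\mu_j),\qquad\chi=\chi[1],\quad\chi'=\chi[iz/2E].
\end{equation}

Replacing $A$ by $a$ in $\chi[b]$ causes the squared error
\begin{equation}
\int\! d^3\bk\int\! d^4Q\,\|A(\bk,Q-k)-a(\bk)\|^2\,\|\widehat{b\Psi}(Q)\|^2 .
\end{equation}
At fixed $\bk$, condition (c) lets us approximate $b$ in $L^2(\varrho)$ by a Schwartz function of $\by$, uniformly along the sequence. Multiplication by that function convolves $\hat\Psi$ with an integrable kernel of width $1/\ell$, so $\widehat{b\Psi}$ also concentrates at $\bar P$. The inner integral then tends to zero by (b), and the outer one by dominated convergence.

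A Fourier transformation in $P$ turns the resulting state into $a(\bk)\otimes b\,\Psi(x)e^{ik\cdot x}$. Multiplication by the unit vector $\Psi/\sqrt\varrho$ is an isometry of the recoil, and such isometries leave Eq.\,\eqref{P} unchanged. Up to one of them,
\begin{equation}
\label{Phi}
\chi[b]=\Phi f+o(1),\qquad f=a\,b\sqrt{\varrho_0},\qquad
\Phi f=f(\bk;s,\by)\,e^{i(ETs-\ell\bk\cdot\by)} .
\end{equation}
Now $\bk$ belongs to the neutrino and $(s,\by)$ to the recoil, and $\Phi$ is unitary.

Given finitely many square integrable functions $f^a$, let $R_{ab}(\bk,\xi)=\int dz\,\av{f^a,f^b}$ be their Gram matrix on a ray, with $\eta=\eta_0$. We claim that
\begin{equation}
\label{normal}
\Phi f^a=\sum_r\ket r\otimes F_r^a+o(1),
\end{equation}
where the $\ket r$ are orthonormal neutrino states and $\av{F_r^a,F_{r'}^b}=0$ for $r\ne r'$. We also claim that the matrices $R^r_{ab}=\av{F_r^a,F_r^b}$ satisfy
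\begin{equation}
\label{riemann}
\sum_rH(R^r)\longrightarrow\int\! d^3\bk\,d^3\xi\,H\big(R(\bk,\xi)\big)
\end{equation}
for every continuous function $H$ on positive semidefinite matrices that is homogeneous of degree one.

The matrix $R$ depends continuously in $L^1$ on the $f^a\in L^2$, so the right side of Eq.\,\eqref{riemann} is continuous in the $f^a$. By a diagonal argument it suffices to treat a dense class. We take finite sums of products of a continuous function of $\bk$, compactly supported away from zero, and a Schwartz function of $(s,\by)$ with compactly supported Fourier transform. The construction has three steps.

(1) \emph{Cells.} Put $\delta=\ell^{-3/4}$. A cell centered at $\bk_c=E_c\bn_c$ is a cube of side $\delta$ in the coordinates $(E,\bk_\perp)$, where $\perp$ refers to $\bn_c$. The Jacobian of these coordinates is $1+O(\delta^2)$. Using spherical shells and latitude bands, we pack the support in $\bk$ with cells at mutual distance at least $\ell^{-7/8}$, leaving out a vanishing fraction of its volume. Within a cell, with $z$ and $\xi$ referred to $\bn_c$,
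\begin{equation}
ETs-\ell\bk\cdot\by=E_cTu+q\cdot\xi+\ell(E-\bk\cdot\bn_c)z,\qquad
q=\big(T(E-E_c),-\ell\bk_\perp\big).
\end{equation}
The last term of the phase is $O(\ell\delta^2|z|)$, and $\ell\delta^2\to0$. Dropping it and replacing $f(\bk;\cdot)$ by $f(\bk_c;\cdot)$ causes a total error $o(1)$ in norm. The variable $q$ runs over a box $\mathcal B$ with sides $T\delta,\ell\delta,\ell\delta$, all of which diverge.

(2) \emph{Diagonalization in a cell.} Remove the factor $e^{iE_cTu}$ and Fourier transform from $\xi$ to $q'$. The state becomes $\tilde f(q'-q,z)$, which vanishes when $|q'-q|$ exceeds a fixed number $B$. We replace $\tilde f$ by its periodization with the periods of $\mathcal B$, and restrict $q'$ to $\mathcal B$. This preserves the norm at each $q$. It changes nothing unless $q$ is within $B$ of the boundary, which is a vanishing fraction of the box. By the Poisson formula, the new kernel is proportional to
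\begin{equation}
\sum_\xi e^{iq\cdot\xi}\,e^{-iq'\cdot\xi}\,f(\bk_c;\xi,z),
\end{equation}
where $\xi$ runs over the lattice dual to $\mathcal B$. These plane waves are orthogonal on $\mathcal B$. We thus have the form \eqref{normal} within the cell, with $r=(\bk_c,\xi)$. The matrix $R^r$ is the Gram matrix on the ray $\xi$ times $\delta^3$ and the volume of a lattice cell. The lattice spacings vanish and $\eta\to\eta_0$, so Eq.\,\eqref{riemann} is the convergence of a Riemann sum.

(3) \emph{Different cells.} The vectors $F_r^a$ have $q'\in\mathcal B$ and bounded frequency in $z$. With the factor $e^{iE_cTu}$ restored, their Fourier variable conjugate to $\by$, divided by $-\ell$, lies within $O(1/\ell+\delta^2)$ of the cell. This is much less than the gap $\ell^{-7/8}$. Recoil vectors from different cells have disjoint Fourier supports and are therefore orthogonal, which completes the proof.

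\section{Minimization over definitions of flavor}
\label{ap:min}

We first prove Eq.\,\eqref{main1}. For fixed $V_j$, the quantity $\sqrt{\cP}$ is a seminorm in the $\chi_j$, bounded by $(\sum_jw_j\|\chi_j\|^2)^{1/2}$. Errors $o(1)$ in the states therefore change $\Pmin$ by $o(1)$. We may thus use Eq.\,\eqref{normal} with $f^j=a\sqrt{\varrho_0}\,e^{i\mu_jz/2E}$, which gives
\begin{equation}
\cP=\sum_r\Big[\sum_jw_jR^r_{jj}-\sum_{ij}w_iw_j\,g^r_{ij}R^r_{ij}\Big],
\qquad g^r_{ij}=\bra rV_i^\dagger V_j\ket r .
\end{equation}
Each $g^r$ is a positive semidefinite $3\times3$ matrix with unit diagonal, and each bracket is minimized at an extreme point of this convex set.

The extreme points have rank one (see Ref.\,\cite{litam}). Indeed, if $g$ has rank at least two, the Hermitian matrices supported on its range form a space of dimension at least four. Some nonzero member has vanishing diagonal, and $g$ can be moved along it in both directions.

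An optimal $g^r_{ij}$ thus has the form $e^{i(\theta^r_j-\theta^r_i)}$. These values are realized for all $r$ at once by $V_j=\exp(i\sum_r\theta_j^r\ket r\bra r)$. The minimum of the bracket is a continuous homogeneous function of $R^r$, so Eq.\,\eqref{riemann} yields Eq.\,\eqref{main1}.

For Eq.\,\eqref{main2} we need relative errors. Let $L$ be a bounded Hermitian operator on the recoil, and put $\phi_j=V_j\chi_j$. Expanding $\|\phi_i-\phi_j-\frac12L(\phi_i+\phi_j)\|^2\ge0$ and using that $L$ commutes with the $V_j$, we find
\begin{equation}
\label{CR}
\|V_i\chi_i-V_j\chi_j\|^2\ge\av L_i-\av L_j-\tfrac12\big(\av{L^2}_i+\av{L^2}_j\big),
\end{equation}
where $\av L_j=\av{\chi_j,L\chi_j}$. The right side does not involve the $V_j$. This is a finite-difference form of the quantum Cram\'er--Rao inequality\,\cite{bc}.

Apply Eq.\,\eqref{normal} to $f=a\sqrt{\varrho_0}$ and $f'=(iz/2E)f$, which represent $\chi$ and $\chi'$ of Eq.\,\eqref{expand}. For $K>0$ and two vectors $F,F'$, define
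\begin{equation}
H_K^+=\min_{|h|\le K}\|F'-ihF\|^2,\qquad
H_K^-=\max_{\|L\|\le K}\big[2\re\av{F',LF}-\|LF\|^2\big],
\end{equation}
with $h$ real and $L$ Hermitian. Compressing $L$ to the span of $F$ and $F'$ does not decrease the bracket. Both quantities therefore depend only on the Gram matrix $R$. They are homogeneous of degree one, and they are continuous, as one sees by taking the columns of $R^{1/2}$ for $F$ and $F'$. Let $h_r$ and $L_r$ be optimizers for $F_r,F_r'$.

For the upper bound take $V_j=e^{-i\mu_jh}$ with $h=\sum_rh_r\ket r\bra r$. Since $\|h\|\le K$,
\begin{equation}
\label{upper}
V_j\chi_j=\chi+\mu_j(\chi'-ih\chi)+o(\mu_j),\qquad
\|\chi'-ih\chi\|^2=\sum_rH_K^+(R^r)+o(1).
\end{equation}
For the lower bound use $L=(\mu_i-\mu_j)\bigoplus_rL_r$ in Eq.\,\eqref{CR}. The spans are mutually orthogonal, so $\|L\|\le K|\mu_i-\mu_j|$. Since $\av L_i-\av L_j=\re\av{\chi_i-\chi_j,L(\chi_i+\chi_j)}$, the right side of Eq.\,\eqref{CR} equals $(\mu_i-\mu_j)^2[\sum_rH_K^-(R^r)+o(1)]$. Equations \eqref{P} and \eqref{riemann} now give
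\begin{equation}
\label{sandwich}
\int\! H_K^-\le\liminf\frac{\Pmin}{\cV_\alpha\ell^2}
\le\limsup\frac{\Pmin}{\cV_\alpha\ell^2}\le\int\! H_K^+ .
\end{equation}

On a ray where $f\neq0$, write $f'=(i\bar z/2E)f+f'_\perp$. The vector $f'_\perp=i(z-\bar z)f/2E$ is orthogonal to $f$, and
\[
0\le H_K^-\le\|f'_\perp\|^2\le H_K^+\le\|f'\|^2 .
\]
For large $K$ both $H_K^\pm$ equal $\|f'_\perp\|^2$, by the choices $h=\bar z/2E$ and $L=(\ket{f'_\perp}\bra f+\ket f\bra{f'_\perp})/\|f\|^2$. On the remaining rays $f=f'=0$.

By dominated convergence, both ends of Eq.\,\eqref{sandwich} tend to $\av{(z-\bar z)^2/4E^2}$ as $K\to\infty$. This is Eq.\,\eqref{main2} evaluated with $\varrho_0$ and $\eta_0$. The integrals of $H_K^\pm$ are continuous under the convergence in (c) and enclose this average, so the actual $\varrho$ and $\eta$ give the same limit. Finally, inserting Eq.\,\eqref{upper} into $\cP_{\alpha\beta}=\|\sum_jU_{\beta j}U^*_{\alpha j}V_j\chi_j\|^2$ and letting $K$ grow slowly gives Eq.\,\eqref{channels}.

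\section{Uncertainty relations}
\label{ap:unc}

We return to physical units. Write $\varrho=\Gamma e^{-\Gamma t}\rho$ for $t>0$, with $\rho=\|\psi(t,\bx)\|^2$, and let $D=\partial_t+\bn\cdot\nabla$ be the derivative along the rays. Conservation of the norm gives $\int d^3\bx\,D\rho=0$. For any real $c$ we have $D\rho=2\re\av{\psi,-i(E_\bp-\bn\cdot\bp-c)\psi}$. The Schwarz inequality then gives $\int d^3\bx\,(D\rho)^2/\rho\le4\sigma_\bn^2$.

Let $g(t)$ be a bounded smooth function with $g(0)=0$. Since $D(z-\bar z)=1$, integration by parts along the rays gives $\av g=-\int d^4x\,(z-\bar z)D(g\varrho)$, without boundary terms. Hence
\begin{equation}
\av g^2\le d_\bn^2\,\Big\langle\Big(g'-\Gamma g+g\frac{D\rho}{\rho}\Big)^2\Big\rangle
\le d_\bn^2\,\big[\av{g'^2}+4\sigma_\bn^2\av{g^2}\big].
\end{equation}
In the last step the term linear in $D\rho$ vanishes at each time, and $\av{(g'-\Gamma g)^2}=\av{g'^2}$ because $\av{(g^2)'}=\Gamma\av{g^2}$.

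Choose $g=1-e^{-\gamma t}$, where $\gamma>0$ solves $\gamma(\Gamma+\gamma)=4\sigma_\bn^2$. Then
\begin{equation}
\av g=\frac{\gamma}{\Gamma+\gamma},\qquad
\av{g'^2}=\frac{\Gamma\gamma^2}{\Gamma+2\gamma},\qquad
4\sigma_\bn^2\av{g^2}=\frac{2\gamma^3}{\Gamma+2\gamma}\,.
\end{equation}
The last two terms add up to $\gamma^2$. Thus $d_\bn\ge1/(\Gamma+\gamma)$, which is Eq.\,\eqref{unc}.

For a two-body decay at rest, put $\lambda=1/(\Gamma+2\sigma_p)$ and take $\lambda\to\infty$ with $\lambda m_j^2\to0$. In channel $j$, the total four-momentum $Q$ and the recoil direction $-\bn$ have the density $\|\hat\Psi(Q)\|^2J(Q,\bn,m_j^2)$. The normalized differential rate $J$ is smooth, and we let the form factor confine it to a neighborhood of $Q=(M,\mathbf0)$.

Consider the recoil observable $Y=M-P^0-|\mathbf P|$. The constraint $(Q-P)^2=m_j^2$ makes it a smooth function of the same variables, with
\begin{equation}
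Y=\frac{m_j^2}{2W}-(Q^0-M-\bn\cdot\bQ)+\text{second order}.
\end{equation}
By Eq.\,\eqref{Psi}, the parenthesis is the sum of a Lorentzian variable of half-width $\Gamma/2$ and the independent variable $E_\bp-M-\bn\cdot\bp$. Since $\lambda(Q^0-M)$ and $\lambda\bQ$ are bounded in probability, the second-order terms and the kinetic energy drop out of $\lambda Y$. Up to $o(1)$,
\begin{equation}
\av{\cos\lambda Y}\ge e^{-\lambda\Gamma/2}\big(1-\tfrac12\lambda^2\sigma_p^2\big)\ge e^{-1/2},
\end{equation}
where we used $\lambda\Gamma=1-2\lambda\sigma_p$ and $e^y(1-y^2/2)\ge1$ for $0\le y\le\frac12$.

Take $L=c\sin\lambda Y$ in Eq.\,\eqref{CR}. Differentiation with respect to $m^2$ gives $\av L_i-\av L_j=c\lambda(\Delta m_{ij}^2/2W)[\av{\cos\lambda Y}+o(1)]$, since the derivative of $J$ carries no factor $\lambda$. Also $L^2\le c^2$. Optimizing $c$ bounds the left side of Eq.\,\eqref{CR} below by $(\lambda\Delta m^2_{ij}/2W)^2/4e$. Equation \eqref{P} then gives Eq.\,\eqref{twobody}.

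\section{Anisotropic free wave packets}
\label{ap:free}

A mixed Gaussian state is a mixture of pure Gaussians, and mixing cannot decrease $d_\bn^2$. It is therefore enough to prove Eq.\,\eqref{sqlG} for pure ones. Up to a displacement in phase space, such a state evolves as $\psi\propto\exp[-\frac12\bx^T(Z+it/M)^{-1}\bx]$, with $Z$ complex symmetric and $\re Z>0$. Hence $1/v(t)=2\re\bn^T(Z+it/M)^{-1}\bn$.

The function $\bn^T(Z+\zeta)^{-1}\bn$ is analytic for $\re\zeta\ge0$ and behaves as $1/\zeta$ at infinity. Closing the contour gives $\int_{-\infty}^\infty dt/v(t)=2\pi M$. By Eq.\,\eqref{slow} and the Schwarz inequality,
\begin{equation}
4\tau=\Big(\int_0^\infty\!dt\,\sqrt\Gamma\,e^{-\Gamma t/2}\Big)^2\le2\pi M\,d_\bn^2 ,
\end{equation}
which is Eq.\,\eqref{sqlG}.

For general states we use the fractal restriction estimate of Du and Zhang (Corollary 1.7 of Ref.\,\cite{dz}, with $n=\alpha=3$), which reads as follows. Let $\psi=e^{it\Delta}\psi_0$, with $\|\psi_0\|=1$ and momenta in the unit ball. Let $X$ be a union of lattice unit cubes in a ball of radius $R\ge1$ in $\mathbb R^4$, with at most $Nr^3$ cubes in any ball of radius $r\ge1$. Then
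\begin{equation}
\label{DZ}
\int_X|\psi|^2\le C_\epsilon N^{1/2}R^{3/4+\epsilon}.
\end{equation}

Choose units with $p_{\max}=M=\frac12$, so that the lifetime is $R=2p_{\max}^2\tau/M$. By increasing $p_{\max}$ we may assume that $R$ exceeds any fixed constant.

We first extend Eq.\,\eqref{DZ} to sets $X$ in the whole slab $0\le t\le R+1$, at the cost of a larger $C_\epsilon$ and an additive constant. Divide space into cubes of side $R$. For each cube, restrict $\psi_0$ to the points within distance $10R$, and apply a smooth momentum cutoff that equals one for $|\bp|\le\frac12$ and vanishes for $|\bp|\geq1$. The squared norms of these pieces have a bounded sum, and Eq.\,\eqref{DZ} applies to each of them. For $|\bx|\ge10R$, the kernel of the cut-off propagator decays faster than any power of $|\bx|$, by nonstationary phase. The discarded parts therefore contribute at most a constant in total.

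Now let $S$ be the set where $0\le t\le R$ and $|z-\bar z(t,\bx_\perp)|\le b$, with $b^2=2e\,d_\bn^2$. Equation \eqref{slow} and the Chebyshev inequality give $\int_S\|\psi\|^2\ge R/2$. If the state is mixed, some pure component obeys the same inequality, and we keep that component. Every line parallel to $\bn$ meets $S$ in a length at most $2b$. The volume of $S$ in any ball of radius $r$ is thus at most $Cbr^3$.

The space-time Fourier transform of $\psi$ has bounded support, so $\psi$ equals its convolution with a fixed Schwartz function. For every lattice unit cube $B$ it follows that
\[
\sup_B|\psi|^2\le\sum_{m\in\mathbb Z^4}c_m\int_{B+m}|\psi|^2,\qquad\sum_mc_m<\infty .
\]
Let $X_y$ be the union of the cubes with $|S\cap B|>y$. It satisfies the counting condition with $N=Cb/y$. Each translate $\psi(\cdot+m)$ is a solution with the same norm and momentum support, and therefore
\begin{equation}
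\frac R2\le\sum_B|S\cap B|\sup_B|\psi|^2
\le\sum_mc_m\int_0^1\!dy\int_{X_y}|\psi(\cdot+m)|^2
\le C'_\epsilon\,b^{1/2}R^{3/4+\epsilon}+C .
\end{equation}
For large $R$ this implies $b^2\ge c\,R^{1-4\epsilon}$, with $c>0$ depending only on $\epsilon$. Since $\tau/M=2R$ in these units, Eq.\,\eqref{sqlall} follows after renaming $\epsilon$.

\end{document}
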